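# Subdivisions of bipartite graphs with bounded degree on one side

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H^k$ be the graph obtained from $H$ by replacing every edge with a path of length $k$. Janzer proved that $\mathrm{ex}(n,K_{s,t}^k)=O(n^{1+\frac{s-1}{sk}})$. We prove the same bound for $H^k$ whenever $H$ is bipartite and all vertices in one of its parts have degree at most $s$. This extends the theorem of Füredi and Alon–Krivelevich–Sudakov to subdivisions of every length, with the best possible exponent. We also prove new cases of Janzer's conjecture on uneven subdivisions of $K_{s,t}$, including cases with arbitrarily many different path lengths.

## 1. Introduction

Write $\mathrm{ex}(n,F)$ for the maximum number of edges in an $F$-free graph on $n$ vertices. The *$k$-subdivision* $H^k$ is obtained by replacing the edges of $H$ with internally disjoint paths of length $k$. Following work of Conlon, Janzer and Lee [4] and of Jiang and Qiu [9], Janzer [6] proved that for all $s,t,k\ge2$,
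$$\mathrm{ex}(n,K_{s,t}^k)=O\big(n^{1+\frac{s-1}{sk}}\big).\tag{1}$$
By a theorem of Bukh and Conlon [2], this is tight when $t\ge t_0(s,k)$.

### 1.1 The main result

Let $\mathcal H_s$ be the class of bipartite graphs in which all vertices of one part have degree at most $s$. We show that (1) holds for this whole class.

**Theorem 1.** *Let $s\ge 2$, $k\ge1$ and $H\in\mathcal H_s$. Then*
$$\mathrm{ex}(n,H^k)=O\big(n^{1+\frac{s-1}{sk}}\big).$$

Together with [2], this gives $\mathrm{ex}(n,H^k)=\Theta(n^{1+\frac{s-1}{sk}})$ for every $H\in\mathcal H_s$ that contains $K_{s,t_0}$.

Besides (1), the following was known.

* The case $k=1$ is the bound $\mathrm{ex}(n,H)=O(n^{2-1/s})$ of Füredi [5] and Alon, Krivelevich and Sudakov [1].
* The case $s=2$ is equivalent to Janzer's theorem [7] that $\mathrm{ex}(n,F^{2k})=O(n^{1+\frac1{2k}})$ for every multigraph $F$.
* For general $H\in\mathcal H_s$, the best bound I know of comes from the recent proof of the rational exponents conjecture, announced by Epoch AI and presented by Conlon et al. [3]. By [3, Theorem 1.3], if $H$ is connected and bipartite and $\mathrm{ex}(n,H)=O(n^\beta)$ with $1\le\beta\le2$, then a certain supergraph of $H^k$ has extremal number $O(n^{1+1/(k+2-\beta)})$. Taking $\beta=2-1/s$ gives $\mathrm{ex}(n,H^k)=O(n^{1+1/(k+1/s)})$.

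Thus, for all $s\ge3$ and $k\ge2$, Theorem 1 improves the exponent for the class $\mathcal H_s$
$$\text{from}\quad 1+\frac1{k+\frac1s}\quad\text{to the optimal value}\quad 1+\frac1{k+\frac{k}{s-1}}.$$
For example, when $s=3$ it improves $1+\frac{3}{3k+1}$ to $1+\frac2{3k}$.

Kang, Kim and Liu [12] conjectured that, for bipartite $H$, the bound $\mathrm{ex}(n,H)=O(n^{1+\alpha})$ implies $\mathrm{ex}(n,H^2)=O(n^{1+\alpha/2})$. The case $k=2$ of Theorem 1 is exactly what their conjecture predicts from Füredi's bound. Jiang, Longbrake and Yepremyan [8] recently developed embedding lemmas for $H^2$ when the neighbourhoods of the low-degree vertices form an $s$-partite hypergraph. We need no such assumption.

### 1.2 Uneven subdivisions

A *spider* with length vector $(k_1,\dots,k_s)$ consists of $s$ paths of these lengths, called *legs*, which start at a common *centre* and are otherwise disjoint. The other ends of the legs are the *leaves*. All remaining vertices, including the centre, are *inner*. For a spider $S$, let $t*S$ be the union of $t$ copies of $S$ that share their leaves and are otherwise disjoint. If all legs have length $k$, then $t*S=K_{s,t}^k$.

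Put $N_0=(k_1+\dots+k_s)/(s-1)$. Janzer [6, Conjecture 4.2] conjectured that $\mathrm{ex}(n,t*S)=O(n^{1+1/N_0})$ whenever $N_0\ge\max_i k_i$. Under this condition, [2] gives a matching lower bound for large $t$. Jiang and Qiu [10] proved the conjecture for the length vectors $(b,k,\dots,k)$ with $b\le k$, extending [4] and [6].

**Theorem 2.** *Let $s\ge2$, and let $S$ be the spider with leg lengths $2\le k_1\le\dots\le k_s$. Let $N$ be the minimum of $N_0$ and the numbers*
$$\frac{(k_1+\dots+k_m)+k_m-1}{m}\qquad(1\le m<s,\ \ k_m<k_{m+1}).$$
*Then $\mathrm{ex}(n,t*S)=O(n^{1+1/N})$ for every $t$.*

This proves Janzer's conjecture whenever $N=N_0$. Here is a simple sufficient condition.

**Corollary 3.** *In the setting of Theorem 2, suppose that $k_{s-1}=k_s$ and $k_s\ge(2s-3)(k_s-k_1)+s-1$. Then $\mathrm{ex}(n,t*S)=\Theta(n^{1+1/N_0})$ for all sufficiently large $t$.*

*Proof.* Put $c_i=N_0-k_i$ and $d=k_s-k_1$. Then $\sum_i c_i=N_0$ and
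$$c_s\ge\frac{k_s-(s-2)d}{s-1}\ge d+1.$$
In particular $N_0>k_s$, so the lower bound of [2] applies. If $k_m<k_{m+1}$, then $m\le s-2$, and hence
$$c_m+1\le c_s+d+1\le 2c_s\le\sum_{i>m}c_i.$$
This rearranges to $mN_0\le (k_1+\dots+k_m)+k_m-1$. So $N=N_0$. ∎

For instance, the length vector $(7,7,8,8)$ gives the exponent $11/10$. We do not settle Janzer's conjecture in full.

### 1.3 Method

The proof of (1) finds, inside a typical spider, a subspider whose leaves are shared by many disjoint spiders, and then lengthens its legs. That subspider may have unequal legs. This is harmless for $K_{s,t}$, where one good $s$-tuple of vertices suffices. For Theorem 1 we need a large set in which *every* $s$-tuple is good.

The new ingredient is to sample spiders from a second-moment distribution, in the spirit of dependent random choice. Hölder's inequality then lets us take all legs to have the same length. This is done in Section 3. Section 2 contains two general lemmas, and Section 4 proves Theorem 2.

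## 2. Random spiders

We use the following consequence of the regularisation lemma of Jiang and Seiver [11] (see [6, Lemma 2.1]). Suppose that $0<\alpha<1$ and that $\mathrm{ex}(n,F)$ is not $O(n^{1+\alpha})$. Then there are a constant $K$ and a sequence of $F$-free graphs $G$, with $n\to\infty$ vertices, such that
$$G\text{ has maximum degree }\Delta=\omega(n^\alpha)\text{ and minimum degree at least }\Delta/K.\tag{2}$$

All asymptotic notation refers to such a sequence. Sets, functions and random variables may depend on the member of the sequence. Forbidden graphs, trees and lengths are fixed. Every random variable takes finitely many values. "Whp" means with probability $1-o(1)$.

For random variables $X$ and $Y$, put
$$\gamma(X\mid Y)=\max_\varphi\Pr(X=\varphi(Y))=\sum_y\max_x\Pr(X=x,\,Y=y).$$
We say that $X$ is **spread given** $Y$ if $\gamma(X\mid Y)=o(1)$. Two facts follow directly from the definition.

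**(S1)** If $X$ is spread given $Y$, then it is spread given any function of $Y$. It is also spread given $(Y,Y')$ whenever $X$ and $Y'$ are conditionally independent given $Y$.

**(S2)** If $Z(Y)$ is a set of size at most $C$ determined by $Y$, then $\Pr(X\in Z(Y))\le C\gamma(X\mid Y)$.

A **random spider** $S$ with length vector $(\ell_1,\dots,\ell_r)$, where all $\ell_i\ge1$, consists of a random vertex $u$ of $G$ and $r$ random walks of these lengths starting at $u$. Their joint law is arbitrary, except that whp they must form a spider. We allow $r=0$, in which case $S$ is a single inner vertex. Write $\mathbf v=(v_1,\dots,v_r)$ for the leaf vector and $p_i$ for the vertex preceding $v_i$ on its leg.

Let $D$ be another random variable.

* $S$ is **free over** $D$ if every inner vertex is spread given $(D,\mathbf v)$.
* $S$ is **flexible over** $D$ if every $v_i$ is spread given $(D,p_1,\dots,p_r,(v_h)_{h\ne i})$.

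We omit "over $D$" when $D$ is constant. That is the only case needed for Theorem 1.

**Lemma 4.** *Let $S$ be free over $D$ and let $t$ be fixed. Let $Z(D)$ be a vertex set of bounded size, and let $\mathcal A$ be a set such that whp $(D,S)\in\mathcal A$. Then whp $(D,\mathbf v)$ has the following property: there are spiders $S_1,\dots,S_t$ with the length vector of $S$ and leaf vector $\mathbf v$, such that $(D,S_i)\in\mathcal A$ for all $i$, and their sets of inner vertices are pairwise disjoint and avoid $Z(D)$.*

*Proof.* For each value of $(D,\mathbf v)$ without the property, fix a maximal family of such spiders. It has fewer than $t$ members. Let $Z'(D,\mathbf v)$ consist of $Z(D)$ and their inner vertices, so this set has bounded size.

If $(D,\mathbf v)$ lacks the property, then by maximality one of three things happens: $S$ is not a spider, or $(D,S)\notin\mathcal A$, or an inner vertex of $S$ lies in $Z'(D,\mathbf v)$. Each has probability $o(1)$, the last by (S2). ∎

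The next lemma is a probabilistic form of Janzer's lengthening argument [6, Lemmas 3.5 and 3.6].

**Lemma 5.** *Let $S$ be free and flexible over $D$, with length vector $(\ell_1,\dots,\ell_r)$, and let $k_i\ge\ell_i$. Put $y_i=v_i$ if $k_i-\ell_i$ is even, and $y_i=p_i$ otherwise. Suppose that $y_1,\dots,y_r$ are whp distinct. Then, on an extension of the probability space, there is a random spider $S^+$ that is free over $D$ and has length vector $(k_1,\dots,k_r)$ and leaf vector $\mathbf y$. Its centre $u^+$ is such that $(D,u^+)$ has the same law as $(D,u)$.*

The distinctness assumption holds automatically if at most one $\ell_i$ equals $1$.

*Proof.* For $J\subseteq[r]$, let $\pi_J(S)$ be the $r$-tuple whose $i$th entry is $p_i$ if $i\in J$ and $v_i$ otherwise. Define a sequence of sets $J_0,\dots,J_q$ as follows. Start with
$$J_0=\{i:k_i-\ell_i\text{ is odd}\},\qquad J_1=\emptyset.$$
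Then, for each $i$, append $\lfloor(k_i-\ell_i)/2\rfloor$ copies of the two-term block $\{i\},\emptyset$. In particular $J_q=\emptyset$.

Put $S_0=S$. For $\tau=0,\dots,q$, let $\mathbf y^\tau=\pi_{J_\tau}(S_\tau)$. Using fresh randomness, sample $S_{\tau+1}$ from the law of $S$ conditioned on the value of $D$ and on $\pi_{J_\tau}(S)=\mathbf y^\tau$. By induction, each $(D,S_\tau)$ has the law of $(D,S)$.

For $\tau<q$, both $\mathbf y^\tau$ and $\mathbf y^{\tau+1}$ are read from $S_{\tau+1}$. In passing from one to the other, the coordinates in $J_\tau\triangle J_{\tau+1}$ therefore move along an edge, and the others stay fixed. Coordinate $i$ starts at $y_i$ and moves exactly $k_i-\ell_i$ times. It ends at the $i$th leaf of $S_{q+1}$. Let $S^+$ be $S_{q+1}$ with its legs extended by these walks. It has the required lengths and leaves, and its centre has the required joint law with $D$.

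The inner vertices of $S^+$ are created in stages. At stage $\tau<q$ they are the coordinates of $\mathbf y^{\tau+1}$ that have just moved. At stage $q$ they are the inner vertices of $S_{q+1}$.

Every vertex created at stage $\tau$ is spread given $(D,\mathbf y^\tau)$. If $J_\tau=\emptyset$, this follows from freeness. Otherwise $J_{\tau+1}=\emptyset$, and it follows from flexibility. By (S1), the vertex is spread given $(D,S_0,\dots,S_\tau)$. Hence it is spread given $(D,\mathbf y)$, and whp it differs from all the $y_i$ and from all vertices created earlier.

Vertices created at the same stage occupy different positions in $S_{\tau+1}$, so they too are whp distinct. Thus $S^+$ is whp a spider, and it is free over $D$. ∎

## 3. Proof of Theorem 1

Let $\Gamma_a(u)$ be the set of vertices joined to $u$ by a path of length exactly $a$, with $\Gamma_0(u)=\{u\}$. Thus $|\Gamma_a(u)|\le\Delta^a$. For $\mathbf v\in V(G)^s$, put $U_a(\mathbf v)=\bigcap_{i=1}^s\Gamma_a(v_i)$. Define
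$$W_a=\sum_{u,u'\in V(G)}|\Gamma_a(u)\cap\Gamma_a(u')|^s=\sum_{\mathbf v\in V(G)^s}|U_a(\mathbf v)|^2 .$$
All tuples are ordered and may have repeated entries. In particular $W_0=n$.

**Proposition 6.** *Let $s\ge2$, $k\ge1$ and $H\in\mathcal H_s$. If a sequence of graphs $G$ with maximum degree $\Delta$ satisfies $W_k=\omega(n\Delta^{sk})$, then some member of the sequence contains $H^k$.*

*Proof.* Pass to a subsequence along which $W_a/(n\Delta^{sa})$ has a limit in $[0,\infty]$ for each $0\le a\le k$. Let $\ell$ be the least index for which the limit is infinite, so $1\le\ell\le k$. Write $W=W_\ell$. Then
$$W_a=o\big(W\Delta^{-s(\ell-a)}\big)\qquad(0\le a<\ell).\tag{3}$$
Put $C(u,u')=\Gamma_\ell(u)\cap\Gamma_\ell(u')$. By Hölder's inequality and (3), for $0\le a<\ell$,
$$W'_a:=\sum_{u,u'}|\Gamma_a(u)\cap\Gamma_a(u')|\,|C(u,u')|^{s-1}\le W_a^{1/s}W^{1-1/s}=o\big(W\Delta^{-(\ell-a)}\big).\tag{4}$$

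For every ordered pair $(u,v)$ with $v\in\Gamma_\ell(u)$, fix a path $P(u,v)$ of length $\ell$ from $u$ to $v$. Let $P_a(u,v)$ be its vertex $a$ steps from $u$.

Let $H$ have parts $A$ and $B$, where the vertices of $B$ have degree at most $s$. Put $M=\max(|A|,s)$. Consider the following experiment.

1. Choose $(u,u')$ with probability $|C(u,u')|^s/W$.
2. Choose $v_1,\dots,v_M$ independently and uniformly from $C(u,u')$.

Let $\mathbf v=(v_1,\dots,v_s)$, let $p_i=P_{\ell-1}(u,v_i)$, and let $S$ consist of the paths $P(u,v_1),\dots,P(u,v_s)$. The law of $S$ is invariant under permuting the legs. We show that $S$ is a free and flexible random spider.

**Claim 1.** *Whp $S$ is a spider.*

Fix $1\le a,a'\le\ell$, and put
$$\rho(u,u')=\max_z\Pr\big(P_a(u,v_1)=z\mid u,u'\big).$$
Since $v_1$ and $v_2$ are independent given $(u,u')$, the probability that $P_a(u,v_1)=P_{a'}(u,v_2)$ is at most $\mathbb E\rho$.

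If $P_a(u,v_1)=z$, then $z\in\Gamma_a(u)$ and $v_1\in\Gamma_{\ell-a}(z)\cap\Gamma_\ell(u')$. Hence
$$
\begin{aligned}
\mathbb E\rho^s&\le\frac1W\sum_{u,u'}\ \sum_{z\in\Gamma_a(u)}|\Gamma_{\ell-a}(z)\cap\Gamma_\ell(u')|^s
\le\frac{\Delta^a}W\sum_{z,u'}|\Gamma_{\ell-a}(z)\cap\Gamma_\ell(u')|^s\\
&=\frac{\Delta^a}W\sum_{\mathbf v}|U_{\ell-a}(\mathbf v)|\,|U_\ell(\mathbf v)|
\le\Delta^a\Big(\frac{W_{\ell-a}}W\Big)^{1/2}=o\big(\Delta^{a-sa/2}\big).
\end{aligned}
$$
The last two steps use Cauchy–Schwarz and (3). As $s\ge2$, it follows that $\mathbb E\rho=o(1)$. A union bound over pairs of legs and positions proves the claim.

For the next two claims, note that $(u,u',\mathbf v)$ is uniform on the $W$ triples with $u,u'\in U_\ell(\mathbf v)$. Let $\mathcal E$ be any set of pairs $(u,\mathbf v)$ with $u\in U_\ell(\mathbf v)$, and let $e(\mathbf v)$ be the number of $u$ with $(u,\mathbf v)\in\mathcal E$. By Cauchy–Schwarz,
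$$\Pr\big((u,\mathbf v)\in\mathcal E\big)=\frac1W\sum_{\mathbf v}e(\mathbf v)|U_\ell(\mathbf v)|\le\Big(\frac1W\sum_{\mathbf v}e(\mathbf v)^2\Big)^{1/2}.\tag{5}$$

**Claim 2.** *$S$ is free.*

Fix $0\le a<\ell$ and a function $\varphi$. Let $\mathcal E$ be defined by the condition $P_a(u,v_1)=\varphi(\mathbf v)$. The sum $\sum e(\mathbf v)^2$ counts triples $(u,u',\mathbf v)$ with both $(u,\mathbf v)$ and $(u',\mathbf v)$ in $\mathcal E$.

In each such triple, the vertex $z=\varphi(\mathbf v)$ lies in $\Gamma_a(u)\cap\Gamma_a(u')$. Also $v_1\in\Gamma_{\ell-a}(z)$ and $v_2,\dots,v_s\in C(u,u')$. By (4),
$$\sum_{\mathbf v}e(\mathbf v)^2\le\Delta^{\ell-a}W'_a=o(W).$$
By (5), $P_a(u,v_1)$ is spread given $\mathbf v$. The other legs follow by symmetry.

**Claim 3.** *$S$ is flexible.*

Write $\mathbf w=(v_2,\dots,v_s)$. Since $(u,\mathbf w)$ determines $p_2,\dots,p_s$, it suffices by symmetry to show that $v_1$ is spread given $(u,p_1,\mathbf w)$.

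Fix $\varphi$, and let $\mathcal E$ be defined by the condition $v_1=\varphi(u,P_{\ell-1}(u,v_1),\mathbf w)$. Let $e(p,v_1,\mathbf w)$ count the vertices $u$ with $(u,\mathbf v)\in\mathcal E$ and $P_{\ell-1}(u,v_1)=p$. For a given $v_1$, at most $\Delta$ vertices $p$ contribute. So
$$\sum_{\mathbf v}e(\mathbf v)^2\le\Delta\sum_{p,v_1,\mathbf w}e(p,v_1,\mathbf w)^2\le\Delta\sum_{p,\mathbf w}\Big(\sum_{v_1}e(p,v_1,\mathbf w)\Big)^2.$$

For fixed $(p,\mathbf w)$, each $u$ is counted for at most one $v_1$, namely $\varphi(u,p,\mathbf w)$. Every $u$ that is counted lies in $\Gamma_{\ell-1}(p)\cap\bigcap_{i=2}^s\Gamma_\ell(v_i)$. Therefore
$$\sum_{\mathbf v}e(\mathbf v)^2\le\Delta\sum_{p,\mathbf w}\Big|\Gamma_{\ell-1}(p)\cap\bigcap_{i=2}^s\Gamma_\ell(v_i)\Big|^2=\Delta W'_{\ell-1}=o(W).$$
Now (5) proves the claim.

**The embedding.** Suppose first that $\ell\ge2$. For $i\in[M]$, put $y_i=v_i$ if $k-\ell$ is even, and $y_i=p_i$ otherwise. Let $L=M+sk|B|+1$.

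By Lemmas 5 and 4, whp $(y_1,\dots,y_s)$ is the leaf vector of $L$ spiders with all legs of length $k$ and pairwise disjoint sets of inner vertices. The law of $(y_1,\dots,y_M)$ is invariant under permutations. So whp the same holds for *every* $s$-tuple of distinct indices in $[M]$. Fix such an outcome. In particular, $y_1,\dots,y_M$ are distinct.

Map $A$ injectively into $\{y_1,\dots,y_M\}$. For each $b\in B$ in turn, choose an $s$-subset of $\{y_1,\dots,y_M\}$ containing the images of the neighbours of $b$. Among the $L$ spiders on this subset, one has inner vertices avoiding all the $y_i$ and all previously used vertices. Map $b$ to its centre and keep the legs that are needed. This gives a copy of $H^k$.

Now suppose that $\ell=1$. Use the same argument with $y_i=v_i$ and without Lemma 5. Since $M$ and $L$ may be arbitrary constants, it embeds any prescribed member of $\mathcal H_s$. But $H^k$ itself belongs to $\mathcal H_s$: one of its parts consists of subdivision vertices, which have degree $2\le s$, together with $B$ if $k$ is odd. ∎

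To apply the proposition we need one known fact.

**Lemma 7** (Conlon, Janzer and Lee [4]). *Fix $k$, $M$ and $K$. If the graphs $G$ are $K_{M,M}^k$-free, with maximum degree $\Delta\to\infty$ and minimum degree at least $\Delta/K$, then $\sum_u|\Gamma_k(u)|=\Omega(n\Delta^k)$.*

This is trivial for $k=1$. For $k\ge2$ it follows from the result quoted as [6, Lemma 2.5]: a positive proportion of the paths of length $k$ are "good", and any two vertices are joined by only $O(1)$ good paths of length $k$. We also reprove Lemma 7 at the end of Section 4.

*Proof of Theorem 1.* If the theorem fails, there is a sequence of $H^k$-free graphs satisfying (2) with $\alpha=\frac{s-1}{sk}$. Thus $\Delta^{sk}=\omega(n^{s-1})$. These graphs are $K_{M,M}^k$-free for $M=|V(H)|$. By Lemma 7 and convexity,
$$\sum_{\mathbf v}|U_k(\mathbf v)|=\sum_u|\Gamma_k(u)|^s=\Omega(n\Delta^{sk}).$$
By Cauchy–Schwarz,
$$W_k=\Omega\big(n^{2-s}\Delta^{2sk}\big)=\omega(n\Delta^{sk}).$$
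Proposition 6 now gives a copy of $H^k$, a contradiction. ∎

## 4. Proof of Theorem 2

Throughout this section the graphs $G$ have maximum degree $\Delta\to\infty$ and minimum degree at least $\Delta/K$. We use a probabilistic version of the light and heavy paths of [4, 9, 10].

### 4.1 Generic trees

Let $T$ be a tree with $e$ edges. A random homomorphism $X:T\to G$ is **generic** if $\Pr(X\in\mathcal E)=o(1)$ whenever $|\mathcal E|=o(n\Delta^e)$. For example, a uniformly random vertex is generic.

To **refine** $X$ means to pass to a subsequence and condition on an event of probability $\Omega(1)$. Refining preserves genericity and spreadness.

A **uniform extension** of a homomorphism from a subtree $T_0$ to $T$ maps the remaining vertices one at a time, each to a uniformly random neighbour of the image of its parent. Below, $r$ denotes the number of edges of $T$ outside $T_0$.

**(G1)** *Restrictions to subtrees and uniform extensions of generic maps are generic.*

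For restrictions, note that each map of $T_0$ has at most $\Delta^r$ extensions. For extensions, let $|\mathcal E|=\varepsilon n\Delta^e$ with $\varepsilon=o(1)$. At most $\sqrt\varepsilon\, n\Delta^{e-r}$ maps of $T_0$ have more than $\sqrt\varepsilon\,\Delta^r$ extensions in $\mathcal E$, and these maps have total probability $o(1)$. Any other map extends into $\mathcal E$ with probability at most $K^r\sqrt\varepsilon$.

**(G2)** *If $X$ is generic, then the image of any vertex outside $T_0$ is spread given $X|_{T_0}$.*

Indeed, at most $n\Delta^{e-1}$ homomorphisms agree with a given guessing function. In particular, generic maps are whp injective, and generic spiders are flexible.

**(G3)** *Let $X$ be generic and let $R\subseteq V(T)$. After refining, the image of each vertex is either a function of $X|_R$ or spread given $X|_R$.*

If an image is neither, then along a subsequence it equals some $\varphi(X|_R)$ with probability $\Omega(1)$. Condition on this event. The process ends after at most $|V(T)|$ steps.

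The last fact compares two ways of extending a map. An **$X$-extension** of a map of $T_0$ is sampled, with fresh randomness, from the conditional law of $X$ given that $X|_{T_0}$ equals that map.

**(G4)** *Let $X$ be generic. Let a random variable $Y$ determine a map $Y_0$ of $T_0$, with $\Pr(Y_0=\xi)=O(\Pr(X|_{T_0}=\xi))$ uniformly in $\xi$. For fixed $q$, let $X^1,\dots,X^q$ be conditionally independent $X$-extensions of $Y_0$. Then:*

*(a) every event that holds whp for $X$ holds whp for each $X^i$;*

*(b) an event concerning $(Y,X^1,\dots,X^q)$ has probability $o(1)$ if it has probability $o(1)$ when the $X^i$ are replaced by conditionally independent uniform extensions of $Y_0$.*

Part (a) holds because $\Pr(X^i=x)=O(\Pr(X=x))$.

For (b), let $\kappa(x)$ be the conditional probability that $X=x$, given that $X|_{T_0}=x|_{T_0}$. Let $C\to\infty$. At most $n\Delta^e/C$ maps $x$ have $\kappa(x)>C\Delta^{-r}$. By genericity and (a), whp $\kappa(X^i)\le C\Delta^{-r}$ for all $i$. A uniform extension takes each possible value with probability at least $\Delta^{-r}$. So an event of probability $\varepsilon$ for uniform extensions has probability at most $C^q\varepsilon+o(1)$ for $X$-extensions. Letting $C$ grow slowly enough proves (b).

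By (b), statements about genericity, spreadness and distinctness may be checked using uniform extensions.

### 4.2 Heavy paths

A **heavy path** of length $j\ge2$ is a generic random walk $(x_0,\dots,x_j)$, defined along some subsequence, such that each of $x_1,\dots,x_{j-1}$ is spread given $(x_0,x_j)$.

**Lemma 8.** *Suppose that there is no heavy path of length at most $h$.*

*(a) Any generic walk of length at most $h$ can be refined so that it is a function of its ends.*

*(b) Let $X$ be a generic spider with $r\ge2$ legs, of lengths $h_1,\dots,h_r\le h$, and suppose that $\Delta^{h_1+\dots+h_r}=\omega(n^{r-1})$. After refining, there are $1\le\ell_i\le h_i$ such that the initial segments of the legs of lengths $\ell_1,\dots,\ell_r$ form a free generic spider. If $h\ge2$, then at most one $\ell_i$ equals $1$.*

*Proof.* (a) Apply (G3) with $R$ the two ends. Suppose that some vertex is spread, and take a maximal interval of spread vertices. The two vertices bordering this interval are functions of the ends. By (S1) and (G1), they and the interval form a heavy path, a contradiction.

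(b) By (a), we may refine so that each leg is a function of its ends. Apply (G3) with $R$ the set of leaves. If the centre were a function of the leaves, then $X$ would take at most $n^r=o(n\Delta^{h_1+\dots+h_r})$ values, contradicting genericity. So the centre is spread given the leaves.

Cut each leg at its first vertex that is a function of the leaves. By (S1), the resulting spider is free. If two of its legs had length $1$, they would form a heavy path of length $2$. ∎

Two vertices are **$(k,L)$-joined** if there are $L$ internally disjoint paths of length $k$ between them. A random pair is **$k$-joined** if, for every fixed $L$, it is whp $(k,L)$-joined.

**Lemma 9.** *Let $(x_0,\dots,x_j)$ be a heavy path and let $k\ge j$. If $k-j$ is even, then $(x_0,x_j)$ is $k$-joined. If $k-j$ is odd, then $(x_0,x_{j-1})$ is $k$-joined.*

*Proof.* View the path as a spider with centre $x_1$ and length vector $(1,j-1)$. It is free by definition and flexible by (G2). Apply Lemma 5 with target lengths $(1,k-1)$, and then Lemma 4. ∎

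### 4.3 The embedding

Suppose that Theorem 2 fails. Take a sequence of $(t*S)$-free graphs satisfying (2) with $\alpha=1/N$. We find a copy of $t*S$ in each of three cases.

**Case 1: there is no heavy path of length at most $k_s$.**

Extend a uniformly random vertex uniformly to a spider with length vector $(k_1,\dots,k_s)$. Since $\sum k_i\ge(s-1)N$, Lemma 8(b) applies. It gives a free generic subspider with at most one leg of length $1$. This subspider is flexible by (G2). Lemmas 5 and 4 now give $t*S$.

In the remaining cases, let $j\le k_s$ be the least length of a heavy path. Pass to a subsequence carrying a heavy path $X=(x_0,\dots,x_j)$. Let $m<s$ be the number of indices $i$ with $k_i<j$.

**Case 2: $j\ge3$.**

We obtain the $m$ short legs by counting, and the other legs from $X$.

First we construct a free generic spider $S^*$ with $m+1$ legs and the following properties.

* Its first $m$ legs have lengths $\ell_i\le k_i$, and at most one of these lengths is $1$.
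* Its last leg is $(u=w_0,w_1,\dots,w_h)$, where $1\le h\le j-2$.
* The point probabilities of its last leg are at most a constant times those of $(x_0,\dots,x_h)$.

If $m=0$, take the edge $(x_0,x_1)$ with centre $x_0$. It is free by (G2).

If $m\ge1$, extend $(x_0,\dots,x_{j-2})$ uniformly by legs of lengths $k_1,\dots,k_m$ at $x_0$. All $m+1$ legs are shorter than $j$. Since $k_m<j\le k_{m+1}$, the definition of $N$ gives
$$(k_1+\dots+k_m)+(j-2)\ge (k_1+\dots+k_m)+k_m-1\ge mN.$$
Lemma 8(b) therefore supplies $S^*$. The third property holds because refining multiplies probabilities by $O(1)$. We continue to write $X$ for the heavy path with its original, unconditioned law.

For each $i>m$, take an $X$-extension $(x_0^i,\dots,x_j^i)$ of the last leg of $S^*$, conditionally independently. Put $z_i=x_j^i$ if $k_i-j$ is even, and $z_i=x_{j-1}^i$ otherwise. Let $D=(z_{m+1},\dots,z_s)$, and let $S'$ consist of $u$ and the first $m$ legs of $S^*$. We claim the following.

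1. For each $i>m$, the pair $(u,z_i)$ is $k_i$-joined.
2. Whp the $z_i$ are distinct and lie outside $S^*$.
3. $S'$ is free and flexible over $D$.

Statement 1 follows from Lemma 9 and (G4)(a).

By (G4)(b), it is enough to check statements 2 and 3 for uniform extensions. In that setting, the tree formed by $S^*$ and the extensions is generic. Since $j-1>h$, fact (G2) gives statement 2 and flexibility. Moreover, $D$ is then conditionally independent of $S^*$ given $w_h$, which is a leaf of $S^*$. As $S^*$ is free, (S1) shows that each of its inner vertices is spread given $D$ and all its leaves. So $S'$ is free over $D$.

Apply Lemma 5 to $S'$. We obtain a random spider $S^+$ with length vector $(k_1,\dots,k_m)$ that is free over $D$. Its leaves are vertices of $S^*$, so whp they differ from the $z_i$. Its centre $u^+$ has the same joint law with $D$ as $u$ does, so $(u^+,z_i)$ is $k_i$-joined for each $i>m$.

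Let $L>|V(t*S)|$. Apply Lemma 4 with $Z(D)=\{z_{m+1},\dots,z_s\}$, and with $\mathcal A$ the condition that the centre is $(k_i,L)$-joined to $z_i$ for all $i>m$. We obtain distinct vertices $z_{m+1},\dots,z_s$ and $t$ spiders with length vector $(k_1,\dots,k_m)$. These spiders share their leaves, are otherwise disjoint, and avoid the $z_i$. Each of their centres is $(k_i,L)$-joined to each $z_i$.

Greedily join every centre to every $z_i$ by a path of length $k_i$ whose internal vertices are new. This gives $t*S$.

**Case 3: $j=2$.**

Here $m=0$. It suffices to construct random vertices $u,z_1,\dots,z_s$ such that the $z_i$ are whp distinct, $u$ is spread given $(z_1,\dots,z_s)$, and each $(u,z_i)$ is $k_i$-joined. The last two paragraphs of Case 2 then apply to the spider with centre $u$ and no legs.

To handle odd $k_i$ we adapt a counting idea from [4]. Let $z$ be a conditionally independent copy of $x_1$ given $(x_0,x_2)$. Then $z$ is adjacent to $x_0$ and $x_2$, and by (S1) it is spread given $X$. We claim that
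$$x_2\text{ is spread given }(x_1,z).\tag{6}$$

Fix $\varphi$. For a walk $\xi=(\xi_0,\xi_1,\xi_2)$, put
$$Z(\xi)=\{\zeta\in\Gamma_1(\xi_0):\varphi(\xi_1,\zeta)=\xi_2\}.$$
A pair $(\xi,\zeta)$ with $\zeta\in Z(\xi)$ is determined by the walk $\xi_1\xi_0\zeta$. Hence $\sum_\xi|Z(\xi)|\le n\Delta^2$. By genericity, for any $C\to\infty$ we have $|Z(X)|\le C$ whp. By (S2),
$$\Pr\big(x_2=\varphi(x_1,z)\big)=\Pr\big(z\in Z(X)\big)\le C\gamma(z\mid X)+o(1).$$
Letting $C$ grow slowly enough proves (6).

Now sample $(u,w)$ with the law of $(x_0,x_1)$. Take conditionally independent $X$-extensions $(u,w,a_i)$ for $i\in[s]$. For each $i$, use fresh randomness to sample $z_i'$ from the law of $z$ given $(x_1,x_2)=(w,a_i)$. Put $z_i=a_i$ if $k_i$ is even, and $z_i=z_i'$ if $k_i$ is odd.

By (G1) and (G4), the star with centre $w$ and leaves $u,a_1,\dots,a_s$ is generic. So its vertices are whp distinct, and $u$ is spread given $(w,a_1,\dots,a_s)$. By (S1), $u$ is spread given $(z_1,\dots,z_s)$. Each $z_i'$ is spread given $(w,a_i)$, and hence given the star and all the other $z'_h$. So $u,z_1,\dots,z_s$ are whp distinct.

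By Lemma 9, $(u,a_i)$ is $k$-joined for every even $k\ge2$. This settles the indices with $k_i$ even.

Let $k_i\ge3$ be odd. The triple $(w,a_i,z_i)$ has the law of $(x_1,x_2,z)$. Given this triple, $u$ is distributed as in an $X$-extension of the edge $(w,a_i)$. If $u$ were instead a uniformly random neighbour of $w$, then (6) and (S1) would show that $a_i$ is spread given $(u,z_i)$. By (G4)(b), this also holds for our $u$.

Fix $L$. Whp $a_i$ belongs to the set of neighbours of $z_i$ that are $(k_i-1,L)$-joined to $u$. This set is determined by $(u,z_i)$, so by (S2) it whp has at least $L$ elements. Since $L$ is arbitrary, choosing paths greedily through different such neighbours shows that $(u,z_i)$ is $k_i$-joined.

This completes Case 3 and the proof of Theorem 2. ∎

*Proof of Lemma 7.* We may assume that $k,M\ge2$. When $m=0$, Cases 2 and 3 use no lower bound on $\Delta$ other than $\Delta\to\infty$. Applied with $s=t=M$ and all $k_i=k$, they show that a sequence of $K_{M,M}^k$-free graphs has no heavy path of length at most $k$.

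Suppose that $\sum_u|\Gamma_k(u)|=o(n\Delta^k)$ along a subsequence. By (G1) and Lemma 8(a), a further subsequence carries a generic walk of length $k$ that is a function of its ends. Whp this walk is a path. So whp it lies in a set of at most $\sum_u|\Gamma_k(u)|=o(n\Delta^k)$ walks, contradicting genericity. ∎
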